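\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Uniqueness and explicit form of the optimal bump functions for shallow ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the infinitely wide shallow ReLU networks of least weight decay cost that equal $1$ on $\{|x|\le\eps\}$ and vanish outside the unit ball of $\R^d$. For every $d\ge2$ and $0\le\eps<1$ we prove that there is exactly one minimizer and that it is radial, which answers a question of Wojtowytsch. We give a formula for the minimizer in all dimensions, including the even ones, where it uses a continuum of biases. For $\eps>0$ the minimal cost is asymptotic to $\sqrt{8\pi\eps}\,(1+\eps)^{-2}d^{3/2}\big(\frac{1+\eps}{1-\eps}\big)^{(d+1)/2}$ as $d\to\infty$. The main tool is an identity for the Cauchy transform of the bias distribution, which reduces the nonlocal problem in even dimensions to a finite-dimensional approximation problem on an interval.
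\end{abstract}

\section{Introduction}

An infinitely wide ReLU network with one hidden layer is a function
\begin{equation}\label{net}
	f(x)=f(0)+\int_{S^{d-1}\times\R}\big((w\cdot x-b)_+-(-b)_+\big)\rd\nu(w,b),\quad x\in\R^d\,,
\end{equation}
where $\nu$ is a finite signed measure. Its cost, also called the Barron seminorm, is
\begin{equation}\label{cost}
	[f]=\inf\{\|\nu\|:\ \nu\text{ satisfies \eqref{net}}\}\,,
\end{equation}
where $\|\cdot\|$ is the total variation norm. This is the infinite-width form of the weight decay penalty $\frac12\sum_i(a_i^2+|w_i|^2)$ of a finite network $c+\sum_ia_i(w_i\cdot x-b_i)_+$, see \cite{Bac,SESS,OWSS}. For $d\ge2$ and $0\le\eps<1$, the optimal bump problem is
\begin{equation}\label{P}
	\Lambda_d(\eps)=\inf\big\{[f]:\ f(x)=1\text{ for }|x|\le\eps,\ \ f(x)=0\text{ for }|x|\ge1\big\}\,.
\end{equation}

Interpolants of least cost describe how a network fitted with a small weight decay penalty fills in the regions where it has no data. In one dimension they are well understood \cite{SESS,Han}. In higher dimensions the cost can be expressed by the Radon transform \cite{OWSS,PN}, but few minimizers are known explicitly \cite{Woj,ZOBWS}. Since the cost is not strictly convex, minimizers are often not unique, and symmetric data may have minimizers without that symmetry.

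Problem \eqref{P} was introduced by Wojtowytsch \cite{Woj}, in part as a test of whether weight decay makes a network learn a symmetry of its data. The following is known about it.
\begin{itemize}
	\item Ongie, Willett, Soudry and Srebro \cite{OWSS} constructed bumps of cost $O(d^2)$ for $\eps=0$.
	\item For odd $d$, Wojtowytsch \cite{Woj} proved that there is exactly one \emph{radial} minimizer, and computed it from the best approximation of $b$ by even polynomials on $[\eps,1]$. He deduced that $\Lambda_d(0)/d$ converges.\footnote{With the normalization \eqref{cost}, in which $(1-|x|)_+$ on $\R$ has cost $4$, the limit is $2/\beta$, where $\beta\approx0.28$ is Bernstein's constant. It is stated as $1/\beta$ in the arXiv version of \cite{Woj}.} He left open whether non-radial minimizers exist \cite[Sections 1 and 3]{Woj}, and did not determine the minimizers for even $d$.
	\item For $\eps>0$ and large odd $d$, the same paper gives the lower bound $\Lambda_d(\eps)\ge\eps^2\sqrt d\,(1-\eps^2)^{-(d+1)/2}$.
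	\item Park, Pelakh and Wojtowytsch \cite{PPW} studied the limits of regularized empirical risk minimizers, with \eqref{P} as a benchmark. Without uniqueness, only the radial average of such a limit is identified.
\end{itemize}

We solve \eqref{P} in every dimension. Throughout the paper we write
\begin{equation}\label{ktheta}
	k=\Big\lfloor\frac d2\Big\rfloor\ge1,\qquad \theta=\begin{cases}1,&d\text{ odd},\\ \frac12,&d\text{ even},\end{cases}\qquad N=k+\theta=\frac{d+1}{2}\,.
\end{equation}
Our results are the following.
\begin{itemize}
	\item Problem \eqref{P} has exactly one minimizer $f_*$, and $f_*$ is radial (Theorem \ref{thm_main}). Hence any sequence of networks that fits the data in the limit with asymptotically minimal cost converges to $f_*$, without radial averaging (Corollary \ref{cor_conv}).
	\item The minimizer is
	\begin{equation}\label{fstar}
		f_*(x)=\frac{\E\big[X^{-d/2}\,\mathbf 1_{\{X>|x|^2\}}\big]}{\E\big[X^{-d/2}\big]},\qquad X=\sum_{j=0}^{k+1}D_jb_j^2\,,
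	\end{equation}
	where $(D_0,\dots,D_{k+1})$ has the Dirichlet distribution with parameters $(1,\dots,1,\theta)$. The points $\eps=b_0<\dots<b_{k+1}=1$ are the alternation points of a uniform approximation problem on $[\eps,1]$. For even $d$, this is the approximation of $\frac2\pi b\arccos b$ by the span of $1$ and $b^{2j}\sqrt{1-b^2}$, $0\le j<d/2$. In the plane $f_*$ is elementary, and
	\begin{equation}
		\Lambda_2(0)=\frac{2\pi}{\phi\cos\phi}\approx11.198,\quad\text{where }\phi\tan\phi=1,\ 0<\phi<\frac\pi2\,.
	\end{equation}
	\item For fixed $0<\eps<1$ and $d\to\infty$ (Theorem \ref{thm_asym}),
	\begin{equation}\label{asym}
		\Lambda_d(\eps)\sim\frac{\sqrt{8\pi\eps}}{(1+\eps)^2}\,d^{3/2}\Big(\frac{1+\eps}{1-\eps}\Big)^{(d+1)/2}.
	\end{equation}
	This exceeds the previous lower bound by an exponential factor. If one only requires $f\ge1$ on $\{|x|\le\eps\}$, the minimal cost is $(1-\eps^2)^{-d/2}$ up to a factor polynomial in $d$ (Theorem \ref{thm_soft}).
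\end{itemize}

For odd $d$, the measure representing $f$ is a derivative of the Radon transform of $f$, so its biases lie in $[-1,1]$. For even $d$ the relation is nonlocal, and the biases spread over the whole line. In Section \ref{sec_ball} we show that, in both cases, multiplying the Cauchy transform of the bias distribution by $(1-z^2)^\theta$ gives the Cauchy transform of a measure on $(-1,1)$. In Section \ref{sec_red} this leads to the approximation problem above, whose solution shows that a minimizer uses at most $2k+2$ biases in $(-1,1)$. The resulting transforms are then rational functions. In Section \ref{sec_min} we see that they have too few poles to carry a non-radial component, apart from one mode which the plateau excludes. Section \ref{sec_high} treats large $d$.

\section{Networks supported in a ball}\label{sec_ball}

Let $\sigma$ be the uniform probability measure on $S^{d-1}$. A measure on $S^{d-1}\times\R$ is called even if it is invariant under $(w,b)\mapsto(-w,-b)$. We begin with a standard reduction, cf.\ \cite{OWSS}.

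\begin{lemma}\label{lem_even}
	Let $f$ have compact support and be given by the right-hand side of \eqref{net} plus a linear function. Let $\mu$ be the even part of $\nu$. Then
	\begin{equation}\label{abs}
		f(x)=f(0)+\frac12\int\big(|w\cdot x-b|-|b|\big)\rd\mu(w,b)\,,
	\end{equation}
	and $[f]\le\|\mu\|\le\|\nu\|$.
\end{lemma}

\begin{proof}
	Since $t_+=(|t|+t)/2$, formula \eqref{abs} holds up to a term $v\cdot x$. Replacing $x$ by $tx$, dividing by $t$ and letting $t\to\infty$ gives $v\cdot x+\frac12\int|w\cdot x|\rd\mu=0$ for all $x$. The part of this identity that is odd in $x$ gives $v=0$. As $\int w\rd\mu=0$, formula \eqref{abs} is the same as \eqref{net} with $\mu$ in place of $\nu$.
\end{proof}

For a real spherical harmonic $Y$, let $m_Y$ be the image of the measure $Y(w)\rd\mu(w,b)$ under $(w,b)\mapsto b$, and let
\begin{equation}
	M_Y(z)=\int_\R\frac{\rd m_Y(b)}{z-b},\quad \im z>0\,.
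\end{equation}
By Stieltjes inversion, $M_Y$ determines $m_Y$. For $Y=1$ we write $m$ and $M$. The measure $m$ is even, and we call it the bias distribution. Powers of $1-z^2$ are taken with the principal branch.

\begin{proposition}\label{prop_cauchy}
	Let $f$ vanish for $|x|\ge1$ and satisfy \eqref{abs} with $\mu$ even. Then $\mu$ is determined by $f$, and $[f]=\|\mu\|$. If $Y$ has degree $\ell$, then for $\im z>0$,
	\begin{equation}\label{key}
		(1-z^2)^\theta M_Y(z)=\int_{(-1,1)}\frac{(1-b^2)^\theta}{z-b}\rd m_Y(b)\,,
	\end{equation}
	and both sides are $O(|z|^{-2k-1-\ell})$ as $|z|\to\infty$. Moreover $m_Y(\R)=0$ and $\int|b|\rd|m_Y|<\infty$.
\end{proposition}

\begin{proof}
	We first derive a form of the Radon transform formula of \cite{OWSS}. For a Schwartz function $\psi$, \eqref{abs} gives
	\begin{equation}\label{weak}
		\int_{\R^d}f\Delta\psi\rd x=\int\Big(\int_{w\cdot x=b}\psi\Big)\rd\mu(w,b)\,.
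	\end{equation}
	With $\hat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}\rd x$, the inner integral equals $\frac1{2\pi}\int_\R\hat\psi(\tau w)e^{i\tau b}\rd\tau$. We take $\hat\psi(\tau w)=Y(w)\eta(\tau)$ for $\tau>0$, with arbitrary $\eta\in C_c^\infty(0,\infty)$. Since $\mu$ is even, \eqref{weak} yields
	\begin{equation}
		\int e^{i\tau b}\rd m_Y(b)=-\kappa\,\tau^{d+1}\iint Y(w)f(x)e^{i\tau w\cdot x}\rd x\rd\sigma(w),\quad\tau>0\,,
	\end{equation}
	where $\kappa=\pi|S^{d-1}|/(2\pi)^d$. We conjugate, multiply by $-ie^{i\tau z}$ and integrate over $\tau>0$, to get
	\begin{equation}\label{MY}
		M_Y(z)=i^{d+3}\kappa\,(d+1)!\iint\frac{Y(w)f(x)}{(z-w\cdot x)^{d+2}}\rd x\rd\sigma(w)\,.
	\end{equation}
	Thus $f$ determines every $m_Y$, and hence $\mu$. Lemma \ref{lem_even} then gives $[f]=\|\mu\|$.

	The right-hand side of \eqref{MY} is analytic in $\C\setminus[-1,1]$. It is $O(|z|^{-d-2-\ell})$ at infinity, because $Y$ is orthogonal to $w\mapsto(w\cdot x)^j$ for $j<\ell$. This gives the stated decay of the left-hand side of \eqref{key}, and $m_Y(\R)=\lim_{y\to\infty}iyM_Y(iy)=0$. On $\{|b|>1\}$ the measure $m_Y$ has density $-\frac1\pi\im M_Y(b)$, so its first moment is finite.

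	It remains to prove \eqref{key}. The difference of its two sides is
	\begin{equation}
		H(z)=\int_\R\frac{(1-z^2)^\theta-(1-b^2)_+^\theta}{z-b}\rd m_Y(b)\,.
	\end{equation}
	On $\Omega=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$ the integrand is analytic in $z$, and locally bounded uniformly in $b$. So $H$ is analytic in $\Omega$, and $H(\bar z)=\overline{H(z)}$. At real points with $|z|>1$, the boundary values from above of $(1-z^2)^\theta$ and of $M_Y(z)$ are both real if $d$ is odd, and both imaginary if $d$ is even, by \eqref{MY}. Hence $H$ has real boundary values there, and by reflection it is analytic in $\C\setminus\{\pm1\}$.

	Near $z=1$ we have $|H(z)|\le C/|\im z|$. Write $H=\sum_jh_j(z-1)^j$. On the circle $|z-1|=r$ we have $z-1-r^2/(z-1)=2i\im z$, so Cauchy's estimate gives $|h_{j-1}-r^2h_{j+1}|\le2Cr^{-j}$. Letting $r\to0$ for each $j\le-1$ shows that $H$ has at most a simple pole at $1$. Its residue is $\lim_{y\downarrow0}iyH(1+iy)$. This limit is zero, because the left-hand side of \eqref{key} is $O(y^{\theta-1})$ at $z=1+iy$, and the measure on the right-hand side has no atom at $1$. The same argument applies at $-1$. Therefore $H$ is entire, and it vanishes since it tends to $0$ at infinity.
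\end{proof}

The bias distribution determines the spherical means $\bar f(r)=\int f(rv)\rd\sigma(v)$.

\begin{lemma}\label{lem_mean}
	Let $f$ be given by \eqref{abs} with $\mu$ even, and let $c_d=\int(v_1)_+\rd\sigma(v)\in(0,\frac12]$. Then for $r>0$,
	\begin{equation}\label{mean}
		\bar f'(r)=c_d\,r^{1-d}I(r^2),\qquad I(\rho)=\int(\rho-b^2)_+^{N-1}\rd m(b)\,.
	\end{equation}
	If $f$ vanishes for $|x|\ge1$, then $2f(0)=\int|b|\rd m(b)$.
\end{lemma}

\begin{proof}
	Let $t$ be the first coordinate of a uniform point of $S^{d-1}$. Its density is proportional to $(1-t^2)^{(d-3)/2}$ on $(-1,1)$, and
	\begin{equation}\label{mean2}
		\bar f(r)=f(0)+\frac12\int\big(\E|rt-b|-|b|\big)\rd m(b)\,.
	\end{equation}
	By the symmetry of $t$ we have $\E|rt-b|=\E\max\{r|t|,|b|\}$. Its derivative in $r$ is $2\E[t\mathbf 1_{\{t>|b|/r\}}]=2c_d(1-b^2/r^2)_+^{N-1}$, which proves \eqref{mean}.

	If $f$ vanishes for $|x|\ge1$, then $m(\R)=0$. So we may replace $\E|rt-b|$ in \eqref{mean2} by $\E|rt-b|-\E|rt|=\E(|b|-r|t|)_+$. The last claim follows by dominated convergence as $r\to\infty$.
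\end{proof}

\section{Reduction to an approximation problem on an interval}\label{sec_red}

For $0\le b\le1$ define
\begin{equation}\label{F}
	F(b)=\frac2\pi\int_0^\infty\frac{(1-b^2)^\theta}{(1+y^2)^\theta}\,\frac{b^2}{b^2+y^2}\rd y=\begin{cases}b(1-b),&d\text{ odd},\\ \frac2\pi\,b\arccos b,&d\text{ even}.\end{cases}
\end{equation}
The integral is evaluated by partial fractions in the first case, and by the substitution $s=y/\sqrt{1+y^2}$ in the second. Let
\begin{equation}
	V=\operatorname{span}\big(\{1\}\cup\{(1-b^2)^\theta b^{2j}:0\le j<k\}\big),\qquad E_d(\eps)=\min_{h\in V}\max_{[\eps,1]}|F-h|\,.
\end{equation}
For odd $d$, the space $V$ consists of the even polynomials of degree at most $d-1$, and this is the approximation problem used in \cite{Woj}.

\begin{lemma}\label{lem_dual}
	Let $f$ be as in Proposition \ref{prop_cauchy}, and let $\tilde m$ be the image of $m$ under $b\mapsto\min\{|b|,1\}$. Then
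	\begin{equation}\label{dual}
		2f(0)=\int_{[0,1]}(F-h)\rd\tilde m\quad\text{for every }h\in V\,.
	\end{equation}
\end{lemma}

\begin{proof}
	The decay in \eqref{key} gives $\int(1-b^2)_+^\theta b^j\rd m=0$ for $0\le j<2k$. Together with $m(\R)=0$, this shows that $\tilde m$ annihilates $V$. Since $m$ is even, \eqref{key} at $z=iy$ reads
	\begin{equation}
		\int\frac{\rd m(b)}{b^2+y^2}=\int\frac{(1-b^2)_+^\theta}{(1+y^2)^\theta}\,\frac{\rd m(b)}{b^2+y^2}\,.
	\end{equation}
	We multiply by $-y^2$. As $m$ and $(1-b^2)_+^\theta m$ both have total mass zero, the result is
	\begin{equation}
		\int\frac{b^2}{b^2+y^2}\rd m(b)=\int\frac{(1-b^2)_+^\theta}{(1+y^2)^\theta}\,\frac{b^2}{b^2+y^2}\rd m(b)\,.
	\end{equation}
	Integration over $y>0$ gives $\int|b|\rd m=\int F\rd\tilde m$, because $F(1)=0$. Now apply Lemma \ref{lem_mean}.
\end{proof}

We use Chebyshev's alternation theorem in the following form \cite[Chapter 3]{Che}. Suppose that no nonzero element of a $(k+1)$-dimensional space of continuous functions on a compact interval has more than $k$ zeros. Then every continuous function has a unique best uniform approximation from this space, and the error attains its maximal modulus with alternating signs at $k+2$ points.

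\begin{lemma}\label{lem_alt}
	The function $F$ has a unique best approximation $h_*\in V$ on $[\eps,1]$, and $E_d(\eps)>0$. The equation $|F-h_*|=E_d(\eps)$ has exactly $k+2$ solutions in $[\eps,1]$, namely
	\begin{equation}
		\eps=b_0<b_1<\dots<b_k<b_{k+1}=1\,,
	\end{equation}
	and the signs of $F-h_*$ at these points alternate.
\end{lemma}

\begin{proof}
	Every $h\in V$ satisfies $h'(b)=b(1-b^2)^{\theta-1}p(b^2)$ for a polynomial $p$ of degree less than $k$. By Rolle's theorem, a nonzero $h$ has at most $k$ zeros in $[\eps,1]$, so the alternation theorem applies.

	Similarly $F'(b)=b(1-b^2)^{\theta-1}\Phi(b^2)$. Here $\Phi(u)=u^{-1/2}-2$ for odd $d$, while for even $d$,
	\begin{equation}
		\frac\pi2\Phi(u)+1=\sqrt{\frac{1-u}{u}}\arccos\sqrt u=\int_0^\infty\Big(\frac{1+y^2}{u+y^2}-1\Big)\frac{\rd y}{\sqrt{1+y^2}}\,.
	\end{equation}
	In both cases $(-1)^k\Phi^{(k)}>0$ on $(0,1)$. By Rolle's theorem again, $(F-h_*)'$ has at most $k$ zeros in $(0,1)$. Hence $F-h_*$ is not constant, and its modulus is maximal at no more than $k$ interior points. The $k+2$ alternation points must therefore include both endpoints, and there are no other extremal points.
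\end{proof}

\section{The minimizer}\label{sec_min}

\subsection{The general case}

With the points of Lemma \ref{lem_alt}, set
\begin{equation}
	P(u)=\prod_{j=0}^k(b_j^2-u),\qquad M_*(z)=\frac{z}{(1-z^2)^\theta P(z^2)}\,.
\end{equation}
The function $M_*$ is meromorphic in $\Omega$ with simple poles, and it decays at infinity. By Cauchy's formula it is the Cauchy transform of the finite even measure
\begin{equation}\label{mstar}
	m_*=\sum_{j=0}^k\frac{\delta_{b_j}+\delta_{-b_j}}{2(1-b_j^2)^\theta P'(b_j^2)}-\begin{cases}\dfrac{\delta_1+\delta_{-1}}{2P(1)},&d\text{ odd},\\[3mm] \dfrac{|b|\,\mathbf 1_{\{|b|>1\}}\rd b}{\pi\sqrt{b^2-1}\,P(b^2)},&d\text{ even}.\end{cases}
\end{equation}
For $\eps=0$ the two atoms at $\pm b_0$ coincide. The sign of $m_*$ is $(-1)^{j+1}$ at $\pm b_j$ for $j\le k$, and $(-1)^{k+2}$ on $\{|b|\ge1\}$. Evaluating $M_*$ at $z=i\sqrt s$ gives
\begin{equation}\label{stielt}
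	\int\frac{\rd m_*(b)}{b^2+s}=-\frac{1}{(1+s)^\theta\prod_{j=0}^k(b_j^2+s)},\quad s>0\,.
\end{equation}

\begin{lemma}\label{lem_cand}
	The function $f_*$ in \eqref{fstar} is well defined and satisfies the constraints in \eqref{P}. It is strictly decreasing in $|x|$ for $\eps\le|x|\le1$. It satisfies \eqref{abs} with $\mu=\lambda\,\sigma\otimes m_*$ for some $\lambda>0$, and $[f_*]=2/E_d(\eps)$.
\end{lemma}

\begin{proof}
	If $(D_j)$ has the Dirichlet distribution with parameters $(\alpha_j)$, and $s_j>0$, then
	\begin{equation}
		\E\Big(\sum_jD_js_j\Big)^{-\sum_j\alpha_j}=\prod_js_j^{-\alpha_j}\,,
	\end{equation}
	see \cite[Chapter 6]{Car}. Our parameters add up to $N+1$, so the right-hand side of \eqref{stielt} is $-\E(X+s)^{-N-1}$. Let $I_*$ be defined by \eqref{mean} with $m=m_*$. By Fubini's theorem,
	\begin{equation}
		N\int_0^\infty\frac{I_*(\rho)\rd\rho}{(\rho+s)^{N+1}}=\int\frac{\rd m_*(b)}{b^2+s}=-\E\frac1{(X+s)^{N+1}},\quad s>0\,.
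	\end{equation}
	The transform with kernel $(\rho+s)^{-N-1}=\frac1{\Gamma(N+1)}\int_0^\infty t^Ne^{-t\rho}e^{-ts}\rd t$ is injective, by two applications of the uniqueness theorem for the Laplace transform. Hence $-NI_*$ is the density of $X$.

	Let $g$ be given by \eqref{abs} with $g(0)=0$ and $\mu=\sigma\otimes m_*$. It is radial and Lipschitz, and integrating \eqref{mean} gives
	\begin{equation}
		g(x)=-\frac{c_d}{2N}\,\E\big[X^{-d/2}\,\mathbf 1_{\{X\le|x|^2\}}\big]\,.
	\end{equation}
	In particular $\E[X^{-d/2}]<\infty$, and $f_*=1+\lambda g$ with $\lambda=2N/(c_d\E[X^{-d/2}])$. The constraints and the monotonicity hold because $X$ has a density with support $[\eps^2,1]$.

	Finally we apply \eqref{dual} to $f_*$ and $h_*$. The measure $\lambda\tilde m_*$ consists of atoms at $b_0,\dots,b_{k+1}$ with alternating signs, and $\|\tilde m_*\|=\|m_*\|$. By Lemma \ref{lem_alt}, all terms of the resulting sum have the same sign. So $2=E_d(\eps)\lambda\|m_*\|=E_d(\eps)[f_*]$.
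\end{proof}

For odd $d$, the density of $X$ is the B-spline with knots $b_0^2,\dots,b_{k+1}^2$ of Curry and Schoenberg \cite{CS}. For even $d$, the last knot has multiplicity $\frac12$. In both cases $m_*$ has a finite first moment, so $f_*$ also belongs to the Barron space in which the biases are required to be integrable.

\begin{theorem}\label{thm_main}
	Let $d\ge2$ and $0\le\eps<1$. Then $\Lambda_d(\eps)=2/E_d(\eps)$, and $f_*$ is the only minimizer of \eqref{P}.
\end{theorem}

\begin{proof}
	Let $f$ satisfy the constraints and have finite cost, and let $\mu$ be its even measure. Suppose for a moment that $\eps>0$. Since $\bar f$ is constant on $[0,\eps]$, \eqref{mean} gives $I=0$ on $(0,\eps^2)$. Up to a constant, $I$ is the Riemann--Liouville integral of order $N$ of the image of $m$ under $b\mapsto b^2$. Applying a further integral of order $N$ and differentiating $2N$ times, we see that this image vanishes on $[0,\eps^2)$. Thus, for every $\eps\ge0$, the measure $\tilde m$ is carried by $[\eps,1]$. Lemma \ref{lem_dual} gives
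	\begin{equation}\label{chain}
		2=\int(F-h_*)\rd\tilde m\le E_d(\eps)\|\tilde m\|\le E_d(\eps)\|m\|\le E_d(\eps)\|\mu\|=E_d(\eps)[f]\,.
	\end{equation}
	With Lemma \ref{lem_cand}, this shows that $f_*$ is a minimizer and gives the value of $\Lambda_d(\eps)$.

	Now let $f$ be any minimizer, so that equality holds throughout \eqref{chain}. By Lemma \ref{lem_alt}, the even measure $m$ is carried by
	\begin{equation}
		S=\{\pm b_0,\dots,\pm b_k\}\cup\{|b|\ge1\}\,.
	\end{equation}
	The marginal of $|\mu|$ in $b$ dominates $|m|$ and has the same mass, so it equals $|m|$. Hence $\mu$ is carried by $S^{d-1}\times S$, and every $m_Y$ is carried by $S$. The right-hand side of \eqref{key} is then a rational function whose poles are simple and lie among $\pm b_0,\dots,\pm b_k$. If $Y$ has degree $\ell$, the decay in Proposition \ref{prop_cauchy} gives
	\begin{equation}\label{rat}
		(1-z^2)^\theta M_Y(z)=\frac{Q_Y(z)}{P(z^2)},\qquad\deg Q_Y\le1-\ell\,,
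	\end{equation}
	with a real polynomial $Q_Y$. For $\ell\ge2$ this means that $m_Y=0$.

	Let $\ell=1$, so that $Y$ is linear and $Q_Y$ is a constant $a$. If $\eps=0$, then $P(z^2)$ has a double zero at the origin. As the poles in \eqref{rat} are simple, $a=0$. If $\eps>0$, we write \eqref{rat} as $zM_Y=aM_*$. Since $m_Y(\R)=0$, the function $zM_Y$ is the Cauchy transform of $b\,m_Y$, and so $m_Y=a\,m_*/b$. On the other hand, $\mu$ is carried by $\{|b|\ge\eps\}$, so \eqref{abs} gives $\nabla f=-\frac12\int w\sgn(b)\rd\mu$ on $\{|x|<\eps\}$. This gradient vanishes, and therefore
	\begin{equation}
		0=\int\sgn(b)\rd m_Y(b)=a\int\frac{\rd m_*(b)}{|b|}=\frac{2a}\pi\int_0^\infty\int\frac{\rd m_*(b)}{b^2+y^2}\rd y\,.
	\end{equation}
	The inner integral is strictly negative by \eqref{stielt}, so again $a=0$.

	We have shown that $m_Y=0$ whenever $\ell\ge1$, that is, $\mu=\sigma\otimes m$. For $Y=1$ the rational function in \eqref{rat} is odd, because $m$ is even. So $Q_Y$ is a multiple of $z$, and $m$ is a multiple of $m_*$. The multiple is fixed by $\int|b|\rd m=2$, and $f=f_*$.
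\end{proof}

\begin{corollary}\label{cor_conv}
	Let $f_n$ be finite or infinite networks with $\limsup_n[f_n]\le\Lambda_d(\eps)$. Assume that $f_n(x)\to1$ for $|x|\le\eps$ and $f_n(x)\to0$ for $|x|>1$. Then $f_n\to f_*$ locally uniformly on $\R^d$.
\end{corollary}

\begin{proof}
	Choose measures $\nu_n$ representing $f_n$ with $\limsup_n\|\nu_n\|\le\Lambda_d(\eps)$. The integrand in \eqref{net} extends continuously to $S^{d-1}\times[-\infty,\infty]$, with the values $w\cdot x$ at $b=-\infty$ and $0$ at $b=\infty$. By weak-$*$ compactness, every subsequence of $(f_n)$ has a further subsequence that converges pointwise. Its limit $f$ has the form \eqref{net} plus a linear function, with $\|\nu\|\le\Lambda_d(\eps)$. It satisfies the constraints, so $f=f_*$ by Lemma \ref{lem_even} and Theorem \ref{thm_main}. The convergence is locally uniform because $f_n$ has Lipschitz constant at most $\|\nu_n\|$.
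\end{proof}

\subsection{The planar case}

Let $d=2$ and $\eps=0$. The function $F(b)=\frac2\pi b\arccos b$ is nonnegative and vanishes at $0$ and $1$. It is maximal at $b_1=\cos\phi$, where $\phi\approx0.8603$ solves $\phi\tan\phi=1$. The error $F-\frac12F(b_1)$ alternates at $0,b_1,1$, and no element of $V$ changes sign twice. So $h_*=\frac12F(b_1)$, which gives $\Lambda_2(0)=2\pi/(\phi\cos\phi)$.

By \eqref{mean} and \eqref{mstar}, the radial derivative of $f_*$ for $r=|x|<1$ is a multiple of $1-(1-b_1^2/r^2)_+^{1/2}/\sin\phi$. Integrating and normalizing, we obtain
\begin{equation}
	f_*(x)=1-\frac{r}{\phi^2}+\frac{\sqrt{r^2-b_1^2}-b_1\arccos(b_1/r)}{\phi^2\sin\phi}\,\mathbf 1_{\{r>b_1\}},\quad r\le1\,.
\end{equation}
Only the biases $0$ and $\pm b_1$ contribute inside the disk. The continuous part of \eqref{mstar} cancels their effect outside it.

\section{The cost in high dimensions}\label{sec_high}

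\subsection{The exact plateau}

\begin{theorem}\label{thm_asym}
	For each fixed $0<\eps<1$, the relation \eqref{asym} holds as $d\to\infty$ through all integers.
\end{theorem}

The proof adapts the classical method of Chebyshev and Bernstein for functions with one dominant singularity, see \cite{Ach}. For even $d$, the frequencies are half-integers and the constants in $V$ need separate treatment.

\begin{proof}
	We substitute $b^2=\eps^2+(1-\eps^2)\sin^2(\psi/2)$ with $|\psi|\le\pi$, and write $\zeta=e^{i\psi}$. Then $(1-b^2)^\theta=(1-\eps^2)^\theta\cos^{2\theta}(\psi/2)$. Below, $n$ runs over the nonnegative elements of $N+\mathbb Z$, so that the functions $\cos n\psi$ form an orthogonal basis of the even functions in $L^2(-\pi,\pi)$. We have $V=V_0+\R$, where $V_0$ is spanned by the $\cos n\psi$ with $n<N$.

	We first compute the coefficients in $F=\sum_na_n\cos n\psi$. For $y\ge0$ let
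	\begin{equation}
		A=\sqrt{1+y^2},\quad B=\sqrt{\eps^2+y^2},\quad q_y=\frac{A-B}{A+B},\quad q=q_0=\frac{1-\eps}{1+\eps}\,.
	\end{equation}
	The Poisson kernel expansion gives $(b^2+y^2)^{-1}=(AB)^{-1}\sum_{j\in\mathbb Z}q_y^{|j|}\zeta^j$. After multiplication by $(1-b^2)^\theta$, the coefficient of $e^{in\psi}$ for $n\ge N$ is
	\begin{equation}
		\frac{q_y^n}{AB}\Big((1-\eps^2)\frac{(1+q_y)^2}{4q_y}\Big)^\theta=\frac{q_y^n}{AB}(1+y^2)^\theta\,.
	\end{equation}
	The function $(1-b^2)^\theta$ itself has no frequency $n\ge N$. Writing $\frac{b^2}{b^2+y^2}=1-\frac{y^2}{b^2+y^2}$ in \eqref{F}, we obtain for both parities of $d$
	\begin{equation}
		a_n=-\frac4\pi\int_0^\infty\frac{y^2q_y^n}{AB}\rd y,\quad n\ge N\,.
	\end{equation}
	The derivative of $\log q_y$ with respect to $y^2$ is $-1/(AB)$. Hence $|a_{N+j}|\le q^j|a_N|$ for $j\ge0$, and Laplace's method gives
	\begin{equation}\label{an}
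		a_n\sim-\frac{4q^n}{\pi\eps}\int_0^\infty y^2e^{-ny^2/\eps}\rd y=-\sqrt{\frac\eps\pi}\,n^{-3/2}q^n\,.
	\end{equation}
	By dominated convergence, uniformly in $\psi$ as $d\to\infty$,
	\begin{equation}
		\sum_{n\ge N}a_n\cos n\psi=a_N\Big(\re\frac{e^{iN\psi}}{1-q\zeta}+o(1)\Big)\,.
	\end{equation}
	Define a real phase $\Theta=\Theta(\psi)$ by
	\begin{equation}
		e^{i\Theta}=e^{i(N-1)\psi}\frac{\zeta-q}{1-q\zeta}=-qe^{i(N-1)\psi}+(1-q^2)\frac{e^{iN\psi}}{1-q\zeta}\,.
	\end{equation}
	With $\alpha=a_N/(1-q^2)$, it follows that
	\begin{equation}\label{Fcos}
		F=h_0+\alpha\big(\cos\Theta+o(1)\big)\quad\text{for some }h_0\in V_0\,.
	\end{equation}
	In particular $E_d(\eps)\le(1+o(1))|\alpha|$.

	For the reverse inequality, fix an odd integer $l\ge1$ and let $K=|1-q\zeta|^{-2}\cos^l\Theta$. For odd $j\ge1$ and $n<N$,
	\begin{equation}
		\frac{e^{ij\Theta}e^{\pm in\psi}}{|1-q\zeta|^2}=\zeta^{j(N-1)\pm n+1}\frac{(\zeta-q)^{j-1}}{(1-q\zeta)^{j+1}}\,.
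	\end{equation}
	The exponent of $\zeta$ is a positive integer, so this function has integral zero over $(-\pi,\pi)$. Since $\cos^l\Theta$ is a combination of the $\cos j\Theta$ with $j$ odd, $K$ is orthogonal to $V_0$.

	We can write $h_*=h_1+c$ with $h_1\in V_0$ and $|c|\le E_d(\eps)$. Indeed, for odd $d$ we take $c=0$, and for even $d$ both $F$ and $h_1$ vanish at $b=1$. Therefore
	\begin{equation}\label{low}
		\Big|\int_{-\pi}^\pi KF\rd\psi\Big|\le E_d(\eps)\Big(\int_{-\pi}^\pi|K|\rd\psi+\Big|\int_{-\pi}^\pi K\rd\psi\Big|\Big)\,.
	\end{equation}
	For a continuous $2\pi$-periodic function $\chi$ with mean value $\langle\chi\rangle$, we have
	\begin{equation}
		\int_{-\pi}^\pi\frac{\chi(\Theta)\rd\psi}{|1-q\zeta|^2}\to\langle\chi\rangle\int_{-\pi}^\pi\frac{\rd\psi}{|1-q\zeta|^2}\quad\text{as }N\to\infty\,.
	\end{equation}
	This is the Riemann--Lebesgue lemma when $\chi$ is a trigonometric polynomial, and follows by uniform approximation in general. Since $\langle\cos^l\rangle=0$, \eqref{Fcos} and \eqref{low} give
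	\begin{equation}
		\liminf_{d\to\infty}\frac{E_d(\eps)}{|\alpha|}\ge\frac{\langle\cos^{l+1}\rangle}{\langle|\cos|^l\rangle}\,.
	\end{equation}
	The right-hand side tends to $1$ as $l\to\infty$. Hence $\Lambda_d(\eps)\sim2(1-q^2)/|a_N|$, and \eqref{asym} follows from \eqref{an} and $1-q^2=4\eps/(1+\eps)^2$.
\end{proof}

\subsection{The one-sided constraint}

Part of the growth in \eqref{asym} comes from the support condition alone, and the rest from the flatness of the plateau. The next theorem separates the two effects.

\begin{theorem}\label{thm_soft}
	Let $d\ge6$. If $f$ has finite cost and vanishes for $|x|\ge1$, then
	\begin{equation}\label{decay}
		|\bar f(r)|\le r^{-1}(1-r^2)^{d/2-2}\,[f],\quad0<r<1\,.
	\end{equation}
	For $0<\eps<1$, let $\Lambda_d^+(\eps)$ be defined as in \eqref{P}, with $f\ge1$ in place of $f=1$. Then
	\begin{equation}\label{soft}
		\eps\,(1-\eps^2)^{2-d/2}\le\Lambda_d^+(\eps)\le2(d+1)(d+6)\,(1-\eps^2)^{-3-d/2}\,.
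	\end{equation}
\end{theorem}

\begin{proof}
	Let $J(z)=(r^2-z^2)^{N-1}M(z)$, and let $\gamma$ be the upper semicircle from $-r$ to $r$. For real $b$, deforming $\gamma$ to the real axis gives
	\begin{equation}
		\im\int_\gamma\frac{(r^2-z^2)^{N-1}}{z-b}\rd z=-\pi(r^2-b^2)_+^{N-1}\,.
	\end{equation}
	Hence $\im\int_\gamma J\rd z=-\pi I(r^2)$. We have $J(z)=O(|z|^{-3})$ and $J(-\bar z)=-\overline{J(z)}$, so
	\begin{equation}\label{contour}
		\pi I(r^2)=2\im\int_r^\infty J(z)\rd z\,,
	\end{equation}
	along any path in the first quadrant. The form $J\rd z$ is real along the imaginary axis, and also along $(1,\infty)$ by \eqref{MY}. So we may stop the path when it reaches either of these half-lines.

	Write $z=\frac12(\varphi+\varphi^{-1})$ with $|\varphi|<1$, and let $\omega=\varphi^2$. The map $z\mapsto\omega$ takes the first quadrant onto the lower half of the unit disk, and the two half-lines into the real diameter. We choose the path
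	\begin{equation}
		\omega=2r^2-1-it,\qquad0\le t\le2r\sqrt{1-r^2}\,,
	\end{equation}
	which joins this diameter to the image of $z=r$. On this path $|1-\omega|\ge2(1-r^2)$, and
	\begin{equation}\label{path}
		|\varphi|^2|z^2-r^2|=\frac{|(1+\omega)^2-4r^2\omega|}4=\frac{1-|\omega|^2}4\le r^2(1-r^2)\,.
	\end{equation}
	To bound $M$, we insert into \eqref{key} the expansion in Chebyshev polynomials
	\begin{equation}
		\frac1{z-b}=\frac{2\varphi}{1-\omega}\Big(1+2\sum_{j\ge1}\varphi^jT_j(b)\Big)\,.
	\end{equation}
	Only the even $j\ge2k$ contribute, and $|T_j|\le1$ on $[-1,1]$. Since $|1-z^2|=|1-\omega|^2/(4|\varphi|^2)$ and $|\mathrm dz|=|1-\omega|\,|\mathrm d\omega|/(4|\varphi|^3)$, we get
	\begin{equation}
		|M(z)|\,|\mathrm dz|\le\|m\|\,|\varphi|^{d-1}\Big(\frac2{|1-\omega|}\Big)^{2\theta}\frac{|\mathrm d\omega|}{1-|\omega|}\,.
	\end{equation}
	Combined with \eqref{path}, this gives $|J|\,|\mathrm dz|\le\frac12\|m\|(1-r^2)^{-2}\big(r^2(1-r^2)\big)^{N-2}\rd t$. By \eqref{contour} and \eqref{mean},
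	\begin{equation}
		|\bar f'(r)|\le r^{-1}(1-r^2)^{d/2-3}\,[f]\,.
	\end{equation}
	The right-hand side decreases in $r$, and integration over $[r,1]$ proves \eqref{decay}. Taking $r=\eps$ gives the lower bound in \eqref{soft}.

	For odd $d$, the function $(1-|x|^2)_+^{(d+5)/2}$ has cost at most $2d(d+5)$, by \cite[Example 3]{OWSS} (see also \cite[Section 2]{Woj}). For even $d$, we restrict this function from $\R^{d+1}$ to $\R^d$, which does not increase the cost. Dividing by the value at $|x|=\eps$ gives the upper bound in \eqref{soft}.
\end{proof}

\end{document}
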